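\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE The Lange-Neubert kernel beyond three loops\\[2mm] from conformal symmetry}

\vspace*{1cm}

\textbf{Abstract}\\[10pt]
\parbox[t]{0.9\textwidth}{
Up to a constant, the evolution kernel of the leading-twist $B$-meson distribution amplitude is the cusp anomalous dimension times the logarithm of a special conformal generator. The generator is known to two loops and the kernel to three. We calculate the generator in closed form to all orders in the coupling, at first order in $1/n_f$. This determines the $n_f^{\ell-1}$ and $n_f^{\ell-2}$ terms of the nonlocal $\ell$-loop kernel for every $\ell$, in terms of the cusp anomalous dimension and the beta function. At four loops we obtain seven of its twelve color structures. The same method gives the two-loop $2\to2$ kernel for the twist-three amplitude $\phi_-$, and the $3\to2$ mixing kernel, which first appears at that order.}
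\end{center}

\vspace*{1cm}

{\large\bf 1.}~~In factorization theorems for exclusive $B$ decays~\cite{BBNS}, logarithms of the heavy quark mass are resummed with the help of the evolution equation for the $B$-meson distribution amplitude (DA). The leading-twist DA is defined by~\cite{GN}
\begin{equation}
O(z)=\bar q(zn)\,\slashed n\gamma_5\,[zn,0]\,h_v(0)\,,\qquad
\langle0|O(z)|\bar B(v)\rangle=iF(\mu)\,\Phi_+(z,\mu)\,,
\end{equation}
where $h_v$ is the effective heavy quark field, $[zn,0]$ is a Wilson line, $n^2=0$ and $n\cdot v=1$. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions, with $a=\alpha_s/4\pi$ and
\begin{equation}
\mu\frac{da}{d\mu}=-2a(\epsilon+\bar\beta)\,,\qquad \bar\beta=\beta_0a+\beta_1a^2+\ldots,\qquad
\beta_0=\tfrac{11}3N_c-\tfrac23n_f\,.
\end{equation}
The operator obeys $\mu\,dO/d\mu=-\HH O$, with a kernel of the form~\cite{BJM,JSWW}
\begin{equation}\label{kernel}
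[\HH f](z)=\Gc\Big\{\ln(i\tilde\mu z)f(z)+\int_0^1\frac{x\,dx}{1-x}\,W(x)\big[f(z)-f(xz)\big]\Big\}+\gamma_+f(z)\,.
\end{equation}
Here $\tilde\mu=\mu e^{\gamma_E}$, $\Gc=4C_Fa+\ldots$ is the cusp anomalous dimension, and $W=1+aW_1+a^2W_2+\ldots$. The constant $\gamma_+$ affects only the normalization of the DA.

The one-loop kernel was found by Lange and Neubert (LN)~\cite{LN}, written in position space in Ref.~\cite{BIK} and diagonalized in Ref.~\cite{BFWY}. Braun and Manashov~\cite{BM} identified it with the logarithm of the special conformal generator $S_+=z^2\partial_z+2jz$ for $j=1$, and did the same for the one-loop $2\to2$ kernels of higher twist. Braun, Ji and Manashov~\cite{BJM} extended the leading-twist representation to higher orders, where the generator receives corrections, and obtained $W_1$. The three-loop kernel, and with it $W_2$, was found recently by Ji, Shi, Wang and Wang~\cite{JSWW} from the two-loop generator, and by Liu, Tang and Wang~\cite{LTW} by direct calculation. As far as we know, the higher-twist kernels are available only at one loop~\cite{BF,DGO,KO,BMO}.

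In this paper we calculate the generator to all orders in $a$ at first order in $1/n_f$, and obtain the two highest powers of $n_f$ in every $W_\ell$. We then apply the method to twist three at two loops.

\vskip5mm

{\large\bf 2.}~~We rely on the following result of Ref.~\cite{BJM}. At the critical point $\epsilon=-\bar\beta(a)$, gauge-invariant correlation functions of QCD are conformally invariant~\cite{BMMS19}. The generator of special conformal transformations along $v$ then acts on $O(z)$ as
\begin{equation}\label{K}
\KK=z\,P(N)\,,\qquad P(N)=N+\bar\beta+\Delta(N)\,,\qquad N=z\partial_z+2\,,
\end{equation}
and commutes with $\HH$. The term $\Delta=O(a)$ is called the conformal anomaly. Equivalently,
\begin{equation}\label{log}
\HH=\Gc\ln\big(i\tilde\mu e^{\gamma_E}\KK\big)+\Gamma_+\,,
\end{equation}
where $\Gamma_+$ is a constant. Since $\overline{\rm MS}$ kernels do not depend on $\epsilon$, this is also the kernel in four dimensions.

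Write $\HH=\Gc\ln(i\tilde\mu z)+G(N)$. With $f(N)z=zf(N+1)$ and $[f(N),\ln z]=f'(N)$, the condition $[\KK,\HH]=0$ becomes
\begin{equation}\label{diff}
G(N+1)-G(N)=\Gc\,\frac{P'(N)}{P(N)}\,,\qquad\text{that is,}\qquad
\int_0^1dx\,x^{N-1}W(x)=\partial_N\ln P(N)\,.
\end{equation}
Now let $n_f\to\infty$ at fixed $b=\beta_0a$. Both $\Gc$ and $\Delta$ are of order $1/n_f$, and $\bar\beta=b+O(1/n_f)$. Expanding the logarithm in $\Delta$ gives
\begin{equation}\label{W}
W(x)=x^{\bar\beta}+\rho(x)\ln x+O(1/n_f^2)\,,\qquad
\int_0^1dx\,x^{N-1}\rho(x)=\frac{\Delta(N)}{N+b}\,.
\end{equation}
The first term is a shift of the conformal spin, familiar from the leading-$n_f$ kernels for light mesons~\cite{GKM}. The function $\bar\beta$ is known to all orders at the required accuracy~\cite{Gbeta}.

Because $W$ is multiplied by $\Gc$, the anomaly at order $1/n_f$ fixes the nonlocal part of the kernel at order $1/n_f^2$. A direct calculation at that order would involve diagrams with several chains of quark loops and with non-abelian vertices. For the anomaly a single chain is enough.

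\vskip5mm

{\large\bf 3.}~~We obtain $\Delta$ from the conformal Ward identity, following the approach of Refs.~\cite{Mueller,BMMS16}. For a single chain this identity can be derived directly.

From here on we use the Euclidean metric, with a complex null vector $n$ and $n\cdot v=1$. The variable $z>0$ corresponds to $iz$ in Minkowski space. We write $h=d/2$ and $\bar t=1-t$. With $X=zn$ and $X_0=-Tv$, consider the gauge-invariant correlation function
\begin{equation}
C=\big\langle\,\slashed n\,\Psi(X)\,\bar q(X_0)\big\rangle\,,\qquad \Psi(X)=[X_0,0]\,[0,X]\,q(X)\,,
\end{equation}
with a trace over color. The Wilson line $[X_0,0]$ represents the heavy quark, and $\slashed n\Psi$ is renormalized in the same way as $O(z)$. The quark propagator is $S(w)=\Gamma(h)\,\slashed w/[2\pi^h(w^2)^h]$.

At order $1/n_f$ the tree-level function $C_0$ is corrected by one gluon line with $L-1$ quark loops, $L=1,2,\ldots$. Up to longitudinal terms, which drop out of $C$, this line equals
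\begin{equation}\label{chain}
C_Fg^2D_{\mu\rho}(w)=\epsilon\lambda^LA(\epsilon,u)\,\mu^{2u}\frac{\delta_{\mu\rho}}{(w^2)^{1-u}}\,,\qquad
u=L\epsilon\,,\qquad\lambda=\frac b{\epsilon+b}\,,
\end{equation}
where the renormalization of the coupling is included and
\begin{equation}
A=\frac{C_F}{\beta_0}\,4^{1-u}e^{\gamma_E\epsilon}\frac{\Gamma(1-u)}{\Gamma(1+u-\epsilon)}
\left[6e^{\gamma_E\epsilon}\frac{\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}\right]^{u/\epsilon-1}.
\end{equation}
The correction to $C$ is thus $C_1=\sum_L\epsilon\lambda^LA\,\mu^{2u}I(\epsilon,u)$, where $I$ is the sum of one-gluon diagrams with the propagator $\delta_{\mu\rho}(w^2)^{u-1}$.

Sums of this kind~\cite{PMP} simplify at the critical point. Let $\vartheta=b(\epsilon+b)\partial_b$. Then $\vartheta\lambda^L=L\epsilon\lambda^L$ and $\sum_L\epsilon\lambda^L=b$. For $m\geq1$, $\vartheta^mb$ is a homogeneous polynomial in $\epsilon$ and $b$ of degree $m+1$ that is divisible by $\epsilon+b$. Hence, for any $f$ analytic at the origin,
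\begin{equation}\label{sum}
\sum_{L\geq1}\epsilon\lambda^Lf(\epsilon,L\epsilon)=f(\epsilon,\vartheta)\,b\ \longrightarrow\ b\,f(-b,0)\qquad\text{at }\epsilon=-b\,.
\end{equation}
In particular, $bA(-b,0)$ is the known large-$n_f$ cusp anomalous dimension~\cite{cusp},
\begin{equation}\label{cb}
\Gc(b)=\frac{4C_F}{\beta_0}\,b\,c(b)\,,\qquad
c(b)=\frac{\Gamma(4+2b)}{6\,\Gamma(1-b)\Gamma(1+b)\Gamma^2(2+b)}\,.
\end{equation}
Since $\mu\partial_\mu$ produces a factor $2u$, a simple pole of $I$ at $u=0$ contributes $-2\Gc\Res I$ to the kernel.

A special conformal transformation is generated by $\xi^\mu=(k\cdot w)w^\mu-\frac12w^2k^\mu$, with local scale factor $\sigma(w)=k\cdot w$. We take $k=v$, so that $\xi$ is tangent to both Wilson lines. The canonical generator acting at $X$ is $K_0=z(N-\epsilon)$, and we denote the one acting on the source at $X_0$ by $K_{\rm s}$.

The quark propagator and the Wilson lines in an external field are conformally covariant if the field transforms as a one-form. Therefore $(K_0+K_{\rm s})I$ is given by the same diagrams with the gluon propagator replaced by its Lie derivative. With $w=w_1-w_2$, this derivative is
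\begin{equation}
u\,\big[\sigma(w_1)+\sigma(w_2)\big]\frac{\delta_{\mu\rho}}{(w^2)^{1-u}}+\frac{k_\mu w_\rho-w_\mu k_\rho}{(w^2)^{1-u}}\,.
\end{equation}
Each of the last two terms is a gradient at one end of the line and does not contribute to $C$. We obtain
\begin{equation}\label{ward}
(K_0+K_{\rm s})\,I=u\,\widetilde I\,,
\end{equation}
where $\widetilde I$ differs from $I$ by the weight $\sigma(w_1)+\sigma(w_2)$ on the gluon line. We will see below that $\widetilde I$ has only a simple pole at $u=0$, with
\begin{equation}\label{res}
\Res\widetilde I=-\big[z\,r(N)+{\rm const}\cdot\sigma(X_0)\big]C_0\,.
\end{equation}
By Eq.~(\ref{sum}), the variation of $C_1$ at the critical point is then $\Gc\Res\widetilde I$. The term with $\sigma(X_0)$ shifts the dimension of the source and does not concern us.

The counterterm also contributes, because the renormalization factor $Z=1+Z_1$ does not commute with $K_0$. To our accuracy $\HH=2\vartheta Z_1-\mu\partial_\mu Z_1$, and the last term is a multiple of the unit operator. The commutator $Y=[K_0,Z_1]$ therefore satisfies
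\begin{equation}
2\vartheta Y=[K_0,\HH]=(\epsilon+b)\,z\,\frac{\Gc(b)}{N+b}\,,
\end{equation}
where we used Eq.~(\ref{diff}) at leading order. The factor $\epsilon+b$ cancels, and $Y$ vanishes at $b=0$. The renormalized correlation function obeys the Ward identity with $\KK=K_0+z\,\Gc\, r-Y$, so that
\begin{equation}\label{Dr}
\Delta(N)=\Gc(b)\,r(N)-\frac12\int_0^b\frac{db'}{b'}\,\frac{\Gc(b')}{N+b'}\,,
\end{equation}
with $r$ evaluated at $h=2+b$. An integral term of the same origin occurs for light quarks~\cite{BMMS16}.

\vskip5mm

{\large\bf 4.}~~It remains to find the residue (\ref{res}). Near the light ray the incoming quark line is a smooth solution $q(w)$ of the free Dirac equation, and it suffices to take $\slashed nq(zn)\propto z^p$ with $p=N-2$. We use
\begin{equation}\label{pole}
\Res_{u=0}\int d^dw\,\frac{w_\rho\,\varphi(w)}{(w^2)^{h+1-u}}=\frac{\pi^h}{2\Gamma(h+1)}\,\partial_\rho\varphi(0)\,.
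\end{equation}

(a) The gluon connects the quark line to the point $\alpha X$ of the light-like line. Combining the two denominators with a Feynman parameter $t$ and using (\ref{pole}), we find
\begin{equation}\label{vertex}
\Res\int d^dw\,\frac{S(X-w)\slashed X\varphi(w)}{[(w-\alpha X)^2]^{1-u}}
=-\frac14\int_0^1dt\,\bar t^{\,h-1}\gamma^\rho\slashed X\,\partial_\rho\varphi(\theta X)\,,\qquad\theta=1-t\bar\alpha\,.
\end{equation}
Here $\varphi=[\sigma(\alpha X)+\sigma(w)]\,q(w)$. After multiplication by $\slashed n$ only $2X\cdot\partial\varphi$ survives, and
\begin{align}\label{ra}
r_a&=\frac12\int_0^1dt\,\bar t^{\,1+b}\int_0^1d\alpha\,\big[\alpha p\,\theta^{p-1}+(p+1)\theta^p\big]\notag\\
&=\frac12\int_0^1\frac{dt}t\,\bar t^{\,1+b}\Big[2-\bar t^{\,p+1}-\frac{1-\bar t^{\,p+1}}{(p+1)t}\Big]
=\Big[1+\frac{1+b}{2(N-1)}\Big]\chi(N)-\frac12\,,
\end{align}
where $\chi(N)=\psi(N+1+b)-\psi(2+b)$.

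(b) The gluon connects $\alpha X$ to the point $-sv$ of the heavy line. This multiplies $C_0$ by
\begin{equation}
-\int_0^1d\alpha\int_0^Tds\,\frac{z\,(\alpha z-s)}{[s(s+2\alpha z)]^{1-u}}=-\frac z{2u}+O(1)\,.
\end{equation}
The weight vanishes at the cusp and removes the double pole. Thus $r_b=1/2$.

(c) In the quark self-energy, Eq.~(\ref{pole}) gives
\begin{equation}
\Res\,\gamma^\mu S(w)\gamma_\mu\,(w^2)^{u-1}=\frac{h-1}{2h}\,\slashed\partial\delta(w)\,.
\end{equation}
Including the factor $i^2$ from the vertices and integrating by parts, one obtains the residue $-\frac{h-1}{2h}[\sigma(X)+\sigma(X_0)]C_0$. Thus $r_c=(1+b)/(4+2b)$.

(d) The gluon connects the quark line to $-sv$. The combined denominator now contains the mass term $t\bar t\,s(s+2z)$. The only pole on the light ray comes from $s\to0$, with residue
\begin{equation}\label{exch}
\frac14\int_0^1dt\,\bar t^{\,h-2}\,\sigma(\bar tX)\,\slashed n\slashed v\,q(\bar tX)\,.
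\end{equation}
It is annihilated by $\slashed n$. The pole of this diagram at the source is proportional to $\sigma(X_0)$.

(e) In the self-energy of the heavy line the weight can be replaced by $\sigma(X_0)$, by reflection about the midpoint. The self-energy of the light-like line vanishes.

Inserting $r=r_a+r_b+r_c$ in Eq.~(\ref{Dr}), we arrive at the main result of this paper:
\begin{align}\label{main}
\Delta(N)={}&\Gc(b)\left\{\Big[1+\frac{1+b}{2(N-1)}\Big]\big[\psi(N+1+b)-\psi(2+b)\big]+\frac{1+b}{2(2+b)}\right\}\notag\\
&-\frac12\int_0^b\frac{db'}{b'}\,\frac{\Gc(b')}{N+b'}+O(1/n_f^2)\,.
\end{align}
This specifies the operator under the logarithm in Eq.~(\ref{log}) to all orders in $b$.

\vskip5mm

{\large\bf 5.}~~To obtain the kernel, we divide (\ref{main}) by $N+b$ and take partial fractions. The Mellin transforms needed are
\begin{align}
\frac{\chi(N)}{N+b}&=-\int_0^1dx\,x^{N-1+b}\big[\ln(1-x)+\psi(2+b)-\psi(1)\big]\,,\notag\\
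\frac{\chi(N)}{N-1}&=\int_0^1dx\,x^{N-2}\int_0^x\frac{y^{1+b}\,dy}{1-y}\,,\notag\\
\frac1{(N+b)(N+b')}&=\int_0^1dx\,x^{N-1}\,\frac{x^{b'}-x^b}{b-b'}\,.
\end{align}
The function $\rho$ in Eq.~(\ref{W}) is then
\begin{align}\label{rho}
\rho(x)=2aC_F\,x^b\bigg\{&c(b)\Big[\sum_{m=2}^\infty\frac{x^{m-1}}{m+b}-\ln(1-x)-\psi(3+b)+\psi(2)\Big]\notag\\
&-\int_0^1dt\,c(tb)\,\frac{x^{-\bar tb}-1}{\bar tb}\bigg\}\,.
\end{align}
The pole at $b=-2$ is cancelled by a zero of $c(b)$, and the nearest singularity of $c(b)$ is at $b=-5/2$. For $0<x<1$ the perturbative series of $\rho$ therefore converges when $|\beta_0a|<5/2$.

Write $\rho=2aC_F\,x^b\sum_mb^m\rho_m$ and define
\begin{equation}
l=\ln x\,,\qquad D_1=\frac{1+x}x\ln(1-x)\,,\qquad D_m=\frac{{\rm Li}_m(x)}x+\zeta_m\quad(m\geq2)\,.
\end{equation}
Using $c(b)=1+\frac53b-\frac13b^2+(\frac13-2\zeta_3)b^3+\ldots$, we find
\begin{align}
\rho_0&=-D_1+l-\tfrac32\,,\notag\\
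\rho_1&=-D_2-\tfrac53D_1-\tfrac14l^2+\tfrac56l-\tfrac14\,,\notag\\
\rho_2&=D_3-\tfrac53D_2+\tfrac13D_1+\tfrac1{18}l^3-\tfrac5{36}l^2-\tfrac19l+\tfrac{17}8\,,\notag\\
\rho_3&=-D_4+\tfrac53D_3+\tfrac13D_2-\big(\tfrac13-2\zeta_3\big)\big(D_1-\tfrac14l\big)\notag\\
&\quad-\tfrac1{96}l^4+\tfrac5{216}l^3+\tfrac1{72}l^2+3\zeta_3-\tfrac{131}{48}\,.
\end{align}
The function $\rho_m$ first enters the kernel at $m+2$ loops.

Since $\Gc$ is known to four loops~\cite{cusp4}, the only new ingredient of the nonlocal four-loop kernel is
\begin{equation}\label{W3}
W_3=\beta_2\,l+\beta_0\beta_1\,l^2+\tfrac16\beta_0^3\,l^3
+2C_F\beta_0^2\,l\,\big(\rho_2+l\rho_1+\tfrac12l^2\rho_0\big)+C_F\,R(x)\,.
\end{equation}
The remainder $R$ is at most linear in $n_f$. It comes with a factor $C_F$ because every color factor of $\Delta$ up to three loops does: the only other candidate, $d^{abc}d^{abc}$ from a quark loop, is excluded by Furry's theorem. Hence $R$ affects only terms of the four-loop kernel that contain $C_F^2$. Eq.~(\ref{W3}) completely determines the seven structures
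\begin{gather}
C_Fn_f^3\,,\qquad C_F^2n_f^2\,,\qquad C_FC_An_f^2\,,\qquad C_FC_A^2n_f\,,\qquad C_FC_A^3\,,\notag\\
n_f\,d_F^{abcd}d_F^{abcd}/N_c\,,\qquad d_F^{abcd}d_A^{abcd}/N_c\,.
\end{gather}
Six of them follow from the term $x^{\bar\beta}$ alone, whereas $C_F^2n_f^2$ requires Eq.~(\ref{main}).

The commutation relation does not fix the constant. Ref.~\cite{JSWW} gives an all-order argument for $\Gamma_+=\gamma_q+\gamma_h-\gamma_{\rm th}$, in terms of the light-quark, heavy-quark and Drell-Yan threshold anomalous dimensions. Comparing (\ref{kernel}) and (\ref{log}) at large $N$ then yields
\begin{equation}
\gamma_+=\Gamma_++\Gc\Big[1-\int_0^1\frac{x\,dx}{1-x}\big(W(x)-1\big)\Big]\,.
\end{equation}

Our formulas pass three checks.
\begin{itemize}
\item At lowest order, with $S_1(\nu)=\psi(\nu+1)-\psi(1)$ and $\nu=N-1$, they give $\Delta=aC_F[4S_1(\nu)+2S_1(\nu)/\nu-3]$ and $W_1=l\,(\beta_0+2C_F\rho_0)$. These are the complete results of Ref.~\cite{BJM}.

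\item The term $\alpha p\,\theta^{p-1}$ in Eq.~(\ref{ra}) contributes to $\Delta$ the operator
$$\int_0^1dy\int_0^1dt\,\varkappa(t)\big[f((1-yt)z)-f(z)\big]\,,\qquad\varkappa(t)=-\tfrac12\Gc\,\bar t^{\,1+b}/t\,.$$
The $a^2$ coefficient of $\varkappa$ is $-2C_F\beta_0(\bar t/t)(\ln\bar t+5/3)$. This is the $\beta_0$ part of the two-loop anomaly for light quarks~\cite{BMMS16,MMS}, from which Ref.~\cite{JSWW} derives the three-loop kernel.

\item The form of the light-quark generator~\cite{BMMS16} leads one to expect that $2\Delta$ approaches the nonsinglet twist-two anomalous dimension at large $N$. Eq.~(\ref{main}) gives $2\Delta\to2\Gc\ln(Ne^{\gamma_E})+C_{qq}$ with
$$\frac{C_{qq}}{C_F}=-6a+a^2n_f\big(\tfrac23+\tfrac{16}3\zeta_2\big)+a^3n_f^2\big(\tfrac{34}9-\tfrac{160}{27}\zeta_2+\tfrac{32}9\zeta_3\big)+\ldots,$$
in agreement with the leading-$n_f$ terms of Ref.~\cite{MVV}.
\end{itemize}

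\vskip5mm

{\large\bf 6.}~~We now turn to twist three, where we work to two loops and keep all color structures. The DAs $\Phi_-$ and $\Phi_3$ correspond to the operators
\begin{equation}
O_-(z)=\tfrac12\slashed n\slashed v\,\Psi(zn)\,,\qquad
O_3(z_1,z_2)=\slashed n\gamma^\mu\,igG_{\mu\rho}(z_2n)\,n^\rho\,q(z_1n)\,,
\end{equation}
with Wilson lines implied and $D=\partial-igA$. They obey
\begin{equation}
-\mu\frac d{d\mu}\begin{pmatrix}O_-\\O_3\end{pmatrix}
=\begin{pmatrix}\HH_{--}&\HH_{-3}\\\HH_{3-}&\HH_{33}\end{pmatrix}\begin{pmatrix}O_-\\O_3\end{pmatrix},
\qquad\HH_{--}=\Gc\ln(\tilde\mu z)+G_-(\nu)\,,
\end{equation}
where $\nu=z\partial_z+1$. The entry $\HH_{3-}$ vanishes at one loop.

The exchange diagram now contributes. Eq.~(\ref{exch}) without the weight gives $\HH_{--}=\HH-\Gc/(\nu+b)=z\HH z^{-1}$ at order $1/n_f$. This extends the $j=1/2$ formula of Ref.~\cite{BM} to all orders in $b$. To go further we need the one-loop mixing, both in the kernel and in the generators.

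The one-loop $\HH_{-3}$ is known~\cite{DGO,KO}. We rederive it to fix its form in our conventions. In the gauge $w\cdot A(w)=0$ the Dirac equation gives $\slashed X\slashed\partial\Psi=-JO_3$, where $J\varphi=\int_0^zy\,dy\,\varphi(z,y)$. Separating the derivative along $n$, one obtains the operator form of the relation of Ref.~\cite{KKQT},
\begin{equation}\label{eom}
2(\nu-\epsilon)\,O_-=O'-JO_3\,,\qquad O'=\big[z\slashed\partial_\perp-(1-\epsilon)\slashed v\big](\slashed n\Psi)\,.
\end{equation}
Here $\partial_\perp$ rotates $n$ at fixed $n\cdot v$, so that $O'$ is renormalized by $\HH$. At one loop it follows that
\begin{equation}\label{H-3def}
2\nu\,\HH_{-3}=\HH J-J\HH_{33}\,.
\end{equation}
The one-loop three-particle kernel is given in Eq.~(18) of Ref.~\cite{BMO}. With $z_{12}^\alpha=\bar\alpha z_1+\alpha z_2$ it can be written as
\begin{align}
\HH_{33}&=2aN_c\big[\ln(\tilde\mu S_+^g)+\gamma_E-\tfrac54+H_1-2H_<\big]
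-\frac{2a}{N_c}\big[\ln(\tilde\mu S_+^q)+\gamma_E-\tfrac54+2H_>\big]\,,\notag\\
H_1\varphi&=\int_0^1\frac{d\alpha}\alpha\big[2\varphi(z_1,z_2)-\bar\alpha\varphi(z_{12}^\alpha,z_2)-\bar\alpha^2\varphi(z_1,z_{21}^\alpha)\big]\,,\notag\\
H_\lessgtr\,\varphi&=\int_{\alpha+\beta\lessgtr1}d\alpha\,d\beta\,(1-\beta)\,\varphi(z_{12}^\alpha,z_{21}^\beta)\,,
\end{align}
where $0<\alpha,\beta<1$, and $S_+^q$, $S_+^g$ have spins $1$ and $3/2$.

Apply this to the eigenfunctions $\varphi=z_1^{-2}z_2^{-3}e^{-s_1/z_1-s_2/z_2}$ of $S_+^q$ and $S_+^g$, for which $J\varphi=z^{-2}e^{-s/z}/s_2$ with $s=s_1+s_2$. The operators $H_1$, $H_<$, $H_>$ keep their form under the inversion $z_i\to1/z_i$. Inserted between $J$ and $\varphi$, they produce the factors
\begin{equation}
1+\frac s{s_1}\ln\frac s{s_2}\,,\qquad\frac{s_2}{2s_1}\ln\frac s{s_2}\,,\qquad\frac12-\frac{s_1}{2s_2}\ln\frac s{s_1}\,,
\end{equation}
respectively. Therefore
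\begin{equation}
(J\HH_{33}-\HH J)\varphi=2a\Big[N_c+\frac1{N_c}\Big(\frac s{s_2}\ln\frac s{s_1}-1\Big)\Big]J\varphi\,,
\end{equation}
and Eq.~(\ref{H-3def}) is solved by
\begin{equation}\label{H-3}
\HH_{-3}\varphi=-az^2\int_0^1d\alpha\left[N_c\int_0^\alpha d\beta\,\beta+\frac1{N_c}\int_\alpha^1d\beta\,\frac{\alpha(1-\beta)}{1-\alpha}\right]\varphi(\alpha z,\beta z)\,.
\end{equation}

We use two conformal generators. The first has $k=v$, as before. The second has a transverse $k$, with $k\cdot n=k\cdot v=0$. Non-collinear generators were used to relate one-loop kernels in Refs.~\cite{BMR,KO}.

The transverse transformation leaves the light ray fixed but bends the heavy line, displacing the point $-sv$ by $-s^2k/2$. By power counting this does not change the counterterms. A divergent subgraph that extends along the light ray, with transverse size $\delta\to0$, probes the heavy line at $s\sim\delta^2/z$. The displacement relative to $\delta$ is then $O(\delta^3)$, while twist-three diagrams diverge at most as $1/\delta$. A subgraph that shrinks to the cusp diverges logarithmically, and the relative displacement there is $O(\delta)$. The transverse generator therefore also commutes with the evolution.

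Let $O_k=\frac12\slashed n\slashed k\Psi$. This equals $O_-$ for $k=v$ and is a leading-twist operator for transverse $k$. The canonical variations of $O_-$ in the two cases are $z(\nu-\epsilon)O_-$ and $-zO_k$. In Eq.~(\ref{vertex}) we now have $\gamma^\rho\slashed X\partial_\rho\varphi=2X\cdot\partial\varphi-2zO_k$, and the last term adds $-2aC_Fz\,\nu^{-1}[S_1(\nu+1)-1]\,O_k$ to the variation.

For transverse $k$ this is the only correction, because $\sigma$ vanishes on both Wilson lines and $Y=0$. For $k=v$, the exchange diagram (\ref{exch}) adds $-2aC_Fz/(\nu+1)$ to the generator, and $Y=2aC_Fz/\nu$. Together with the terms found in Sec.~4 this gives
\begin{align}
\KK^v_-&=zP_-(\nu)\,,\qquad P_-=\nu+\bar\beta+aC_F\Big[4S_1(\nu)-3-\frac2{\nu(\nu+1)}\Big]\,,\notag\\
\KK^\perp_-&=-z\Big[1+2aC_F\,\frac{S_1(\nu+1)-1}\nu\Big]\,.
\end{align}

The variation of $O_3$ acquires a two-particle term at one loop. Contracting the field strength with the quark line gives
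\begin{equation}
-\int d^dw\,\slashed n\gamma^\mu S(z_1n-w)\big(\slashed n\,\partial'_\mu-\gamma_\mu\,n\cdot\partial'\big)
\frac{\sigma(w')+\sigma(w)}{[(w'-w)^2]^{1-u}}\,q(w)\bigg|_{w'=z_2n}.
\end{equation}
We evaluate the pole as in (a), using $\slashed\partial q=0$. The derivative of $\sigma$ gives the residue $\int dt\,\bar t\,O_k'(z_{12}^t)$, and the derivative of the denominator gives $\int dt\,t\bar t\,O_k'(z_{12}^t)$, where $O_k'=\partial_zO_k$. The contraction with the heavy line is proportional to $k-(n\cdot k)v$. It vanishes for $k=v$ and has the residue $O_k(z_1)/z_2$ for transverse $k$. Hence
\begin{equation}
\KK_3^vf=-4aC_F\int_0^1dt\,(1-t^2)f'(z_{12}^t)\,,\qquad
\KK_3^\perp f=\KK_3^vf-4aC_F\,\frac{f(z_1)}{z_2}\,.
\end{equation}
The products of these operators with (\ref{H-3}) follow by acting on $z^{\nu-1}$:
\begin{align}\label{prod}
\HH_{-3}\KK_3^v&=4a^2C_F\,z\Big[N_c\,\frac{S_1(\nu+1)-3/2}{\nu+1}+\frac1{N_c}\,\frac{\nu-1}{2(\nu+1)^2}\Big]\,,\notag\\
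\HH_{-3}(\KK_3^\perp-\KK_3^v)&=4a^2C_F\,z\Big[\frac{N_c}{\nu+1}+\frac1{N_c}\Big(\psi'(\nu+1)-\frac1{\nu+1}\Big)\Big]\,.
\end{align}
In the $1/N_c$ term of the first line, integration at fixed $y=\bar t\alpha+t\beta$ leaves the weight $-\frac12y^2\ln y$.

Invariance under the transverse transformation requires
\begin{equation}\label{perp}
\HH_{--}\KK_-^\perp+\HH_{-3}\KK_3^\perp=\KK_-^\perp\HH\,,\qquad
\HH_{3-}\KK_-^\perp+\HH_{33}\KK_3^\perp=\KK_3^\perp\HH\,.
\end{equation}
Solving the first equation to order $a^2$, we obtain
\begin{equation}\label{G-}
G_-(\nu)=G(\nu)+4a^2C_F\Big\{2C_F\,\partial_\nu\frac{S_1(\nu)-1}{\nu-1}+N_c\,\frac{S_1(\nu)-1/2}\nu
+\frac1{N_c}\Big[\psi'(\nu+1)-\frac1{2\nu}\Big]\Big\}.
\end{equation}
As an integral operator, the two-loop $2\to2$ kernel for $\Phi_-$ is
\begin{align}\label{H--}
[\HH_{--}f](z)=[z\HH z^{-1}f](z)-4a^2C_F\int_0^1dx\,\Big\{&2C_F\ln x\,\Big[1+\frac{\ln(1-x)}x\Big]+N_c\Big[\frac12+\ln(1-x)\Big]\notag\\
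&+\frac1{N_c}\Big[\frac12+\frac{x\ln x}{1-x}\Big]\Big\}f(xz)\,,
\end{align}
where $\HH$ is the two-loop LN kernel of Ref.~\cite{BJM}, including its constant.

The generator with $k=v$ provides a second derivation. At order $a^2$ its commutator with the kernel gives
\begin{equation}
\big[G_-(\nu+1)-G_-(\nu)\big]P_-(\nu)-\Gc\,P_-'(\nu)+z^{-1}\HH_{-3}\KK_3^v=0\,,
\end{equation}
which determines $G_-$ up to a constant. Using (\ref{diff}) and (\ref{prod}), one finds that Eq.~(\ref{G-}) satisfies this equation, separately for each of its three color structures. Only the constant term of $\HH_{--}$ therefore depends on the power counting for the bent heavy line.

The second equation in (\ref{perp}) expresses the two-loop $3\to2$ kernel through one-loop operators:
\begin{equation}
\HH_{3-}=\big(\HH_{33}\KK_3^\perp-\KK_3^\perp\HH\big)z^{-1}+O(a^3)\,.
\end{equation}
It does not vanish. Indeed, by Eq.~(\ref{H-3def}), $J\HH_{3-}z=-2\nu\HH_{-3}\KK_3^\perp+[\HH,J\KK_3^\perp]$. On $z^p$ with $p\to\infty$, the coefficient of the first term grows as $\ln p$ and that of the second tends to zero. The Wandzura-Wilczek condition $\Phi_3=0$, which one-loop evolution preserves, is thus not preserved at two loops in the $\overline{\rm MS}$ scheme.

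\vskip5mm

{\large\bf 7.}~~We have calculated the conformal generator whose logarithm is the LN kernel to all orders in $\beta_0\alpha_s$, at first order in $1/n_f$. The result gives the function $W$ in closed form through next-to-leading order in $1/n_f$, and hence explicit terms of the kernel at four and more loops. At twist three we have obtained the two-loop kernels $\HH_{--}$ and $\HH_{3-}$.

The four-loop kernel is not yet complete. Its structures $C_F^4$, $C_F^3C_A$, $C_F^2C_A^2$, $C_F^3n_f$ and $C_F^2C_An_f$ require the rest of the three-loop anomaly, and we have not evaluated the four-loop constant. Closing the twist-three system at two loops also requires $\HH_{-3}$ and $\HH_{33}$ at that order.

\end{document}
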